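\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\tr}{\operatorname{tr}}

\title{The rigidity of general relativity: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gomes and Shyam stated that every spatially covariant extension of the scalar constraint of general relativity which remains quadratic in the momenta is second class. We show by explicit examples that this is false in vacuum. Their conclusion does hold if the constraints are required to be first class in the presence of one minimally coupled massive scalar field. We prove this for their whole class of constraints, in any spatial dimension $d\geq3$, without prescribing the constraint algebra. The proof uses only the leading coefficients of a few differential operators, and it assumes no earlier rigidity theorem. The vacuum classification up to changes of variables is left open.
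\end{abstract}

\section{Introduction}

General relativity is a theory of space-time geometry, but its canonical form \cite{ADM} refers only to the geometry of space. The variables are a Riemannian metric $g_{ab}$ on a $d$-dimensional slice and a conjugate tensor density $\pi^{ab}$. They obey the scalar and momentum constraints
\begin{equation}
H_o=F_o-\sqrt g\,(R-2\Lambda)=0,\qquad H_a=-2\nabla_b\pi^b{}_a=0,
\end{equation}
where the kinetic term is built from the DeWitt supermetric,
\begin{equation}
F_o[g,\pi]=\frac{G_{abcd}\pi^{ab}\pi^{cd}}{\sqrt g}
=\frac1{\sqrt g}\Big(\pi^{ab}\pi_{ab}-\frac{(\tr\pi)^2}{d-1}\Big).
\end{equation}
We write $H_o(f)=\int fH_o$ for a smeared constraint. Space-time covariance is then expressed by the bracket
\begin{equation}\label{dirac}
\{H_o(f),H_o(h)\}=\int H_a\,(f\nabla^ah-h\nabla^af).
\end{equation}
Its right side vanishes on the constraint surface. The constraints are therefore first class, and for $d=3$ they leave two degrees of freedom per point.

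One may ask whether the first class property alone, without the particular form of \eqref{dirac}, determines $H_o$. Gomes and Shyam \cite{GS} answered that it does, among constraints at most quadratic in the momenta, up to a canonical shift of $\pi^{ab}$ and terms containing $H_a$.

That statement cannot be proved as it stands. In vacuum one can redefine the metric, and some redefinitions preserve the class of constraints considered. We exhibit one below. We then fix the meaning of the metric by coupling matter to it. This hypothesis is absent from \cite{GS}. With it, their conclusion follows by a short argument, with no induction on the number of derivatives and no enumeration of index structures.

\section{The Modified Constraint}

By a \emph{local expression} we mean a tensor density, built covariantly from $g$ and $\pi$, whose components are polynomials in $g_{ab}$, $g^{ab}$, $(\sqrt g)^{\pm1}$, $\pi^{ab}$ and finitely many derivatives of $g$ and $\pi$. We study
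\begin{equation}\label{class}
H=F_o+F+P+V .
\end{equation}
Here $F$, $P$ and $V$ are scalar local expressions of weight one, homogeneous of degrees $2$, $1$ and $0$ in $\pi$, and every term of $F$ contains a spatial derivative. This includes the kinetic terms $\sum\mathcal B\,\nabla^i\pi\,\nabla^j\pi$ of \cite{GS}, with $\mathcal B$ polynomial in the curvature and its derivatives. It also includes their linear terms and potentials, and it allows derivatives of $\pi$ in $P$.

Covariance takes care of all brackets with the momentum constraint. We call the system \emph{first class} if the bracket of two scalar constraints, smeared with compactly supported $f$ and $h$, vanishes whenever the fields solve the constraints on an open set containing the supports. Any closure relation with local structure functions implies this.

A prime will denote linearization in the metric at fixed $\pi^{ab}$, so that $Q'[\gamma]=\frac{d}{dt}Q[g+t\gamma]|_{t=0}$. A star denotes the formal adjoint of a differential operator, and a dot denotes full contraction.

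\subsection{Why the vacuum statement fails}

The constraint $(1+R^2)H_o$ has the form \eqref{class}, with $F=R^2F_o$ and $P=0$. It is first class, being a nowhere vanishing multiple of $H_o$. This already contradicts the literal statement of \cite{GS}.

Allowing recombinations of the constraints does not save the statement. Take $d=3$ and $\Lambda=0$. Let $u=C_{abc}C^{abc}$ be the square of the Cotton tensor. Since $C_{abc}$ is conformally invariant, $u[\chi g]=\chi^{-3}u[g]$ for any positive function $\chi$. Put
\[
\tilde g_{ab}=\frac{g_{ab}}{1+u}.
\]
Then $u[\tilde g]=u(1+u)^3$, which determines $u\geq0$ smoothly. Thus $g\mapsto\tilde g$ is a local bijection with a local inverse.

Extend it to a canonical transformation by requiring $\int\pi\cdot\delta g=\int\tilde\pi\cdot\delta\tilde g$. This reads
\[
\pi=\frac{\tilde\pi}{1+u}-u'^{*}[\rho],\qquad \rho=\frac{g\cdot\tilde\pi}{(1+u)^2}.
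\]
The conformal weight of $u$ gives $g\cdot u'^*[\rho]=-3u\rho$. Taking the trace, we find $\tr\pi=(1+4u)\rho$, and so we can solve for $\tilde\pi$. Substitution yields
\begin{equation}\label{cotton}
\frac{H_o[\tilde g,\tilde\pi]}{(1+u)^{3/2}}
=F_o\Big[g,\ \pi+u'^*\Big[\frac{\tr\pi}{1+4u}\Big]\Big]-\frac{\sqrt g\,R[\tilde g]}{(1+u)^3}.
\end{equation}
Multiply \eqref{cotton} by a power of $(1+u)(1+4u)$ large enough to clear all denominators. The result has the form \eqref{class} with $P=0$, and it differs from $H_o$ by finitely many terms with six or more derivatives. It is first class, because the transformation is canonical and, being covariant, preserves $H_a$.

Its constraint surface is not that of general relativity. Consider a slightly squashed Berger sphere, on which $R$ and $u$ are positive constants, and let $n$ be the unit Killing field along the Hopf fibres. The momenta $\pi^{ab}=t\sqrt g\,(3n^an^b-g^{ab})$, with $t$ constant, are trace-free and divergence-free. For them \eqref{cotton} vanishes when $F_o=\sqrt gR/(1+u)^2$, whereas $H_o$ vanishes when $F_o=\sqrt gR$.

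Two steps of \cite{GS} are affected. Their Section 3 excludes the scalar constraint from the right side of the bracket, but it does appear there for $(1+R^2)H_o$. Their Section 4 argues that $\{F(f),F_o(h)\}-\{F(h),F_o(f)\}$ cannot vanish modulo $H_a$ for a nontrivial $F$. However, let
\[
F(f)=\Big\{F_o(f),\int R\tr\pi\Big\}
=-2\int\frac f{\sqrt g}\,\pi^{ab}\nabla_a\nabla_b\tr\pi+(\text{terms without derivatives of }\pi).
\]
For this $F$ the combination vanishes identically, by the Jacobi identity and $\{F_o(f),F_o(h)\}=0$.

\subsection{The corrected statement}

Add a scalar field $\phi$ with momentum $p$ and a fixed mass $m>0$. Minimal coupling replaces the constraints by
\begin{equation}\label{total}
H+M=0,\qquad H_a+p\,\partial_a\phi=0,\qquad
M=\frac{p^2}{2\sqrt g}+\frac{\sqrt g}2\big(|\nabla\phi|^2+m^2\phi^2\big).
\end{equation}

\medskip\noindent\textbf{Theorem.}
\emph{Let $d\geq3$, let $H$ have the form \eqref{class}, and suppose that the constraints \eqref{total} are first class. Then there are constants $a,b$ and a divergence-free local expression $\omega^{ab}[g]=\delta c[g]/\delta g_{ab}$ such that}
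\begin{equation}\label{result}
H=F_o[g,\pi+\omega]-\sqrt g\,(aR-b)\qquad\text{whenever }\nabla_b\pi^{ab}=0 .
\end{equation}

In particular $F$ vanishes when $H_a$ does. The shift $\pi\mapsto\pi+\omega$ is canonical and preserves both $H_a$ and $M$, so it cannot be excluded. The constants are read off from the terms of $H$ with at most two derivatives. For example, if $P=0$ and $V$ is the standard potential plus higher derivative terms, then \eqref{result} says that $H=H_o$.

The proof passes through two properties of the vacuum constraint. Let $Y(h)_{ab}=\delta H(h)/\delta\pi^{ab}$ be the velocity of the metric, which is a differential operator applied to the lapse $h$. The properties, required for every metric and every divergence-free $\pi$, are:
\begin{itemize}
\item[(i)] $Y(h)=h\,Y(1)$, so that the lapse is not differentiated;
\item[(ii)] $\{H(f),H(h)\}=0$.
\end{itemize}
Section \ref{sec:matter} derives (i) and (ii). Sections \ref{sec:bracket} and \ref{sec:linear} show, with no further use of matter, that they imply \eqref{result}.

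\subsection*{Comparison with earlier work}

Hojman, Kucha\v r and Teitelboim \cite{HKT} recover $H_o$ from the algebra \eqref{dirac}, and property (i) is central to their argument. Farkas and Martinec \cite{FM} leave the algebra free and allow a very general potential, but they assume an ultralocal kinetic term and no linear term. The problem studied here, and the splitting of the bracket by powers of $\pi$, come from \cite{GS}. So does the removal of the linear term through a curl condition and a divergence condition, which goes back to Teitelboim and Kucha\v r \cite{Kuchar}. For the potential, \cite{GS} relies on \cite{FM}. We prove what is needed directly.

The mechanisms behind our examples are known. Lin and Mukohyama \cite{LM} constructed modified theories with first class constraints. Carballo-Rubio, Di Filippo and Liberati \cite{CDL} studied those whose scalar constraint is a function of the standard one, and Aoki, Lin and Mukohyama \cite{ALM} generated others by canonical transformations. The point of \eqref{cotton} is that it stays polynomial, of finite order and quadratic in $\pi$. Both \cite{CDL} and \cite{ALM} found that minimally coupled matter spoils closure in their families. The theorem extends that observation to the whole class \eqref{class}. The broader idea that matter determines the gravitational dynamics is developed in \cite{DSSW}, by way of the hypersurface deformation algebra.

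\section{Separating Matter from Geometry}\label{sec:matter}

\subsection{Three elementary facts}

Computations at a point $x$ are done in normal coordinates centred there, and we identify vectors with covectors.

\medskip\noindent\textbf{Fact 1.}
\emph{If $T_{cab}=T_{cba}$ and $T_{cab}k^ck^a=0$ for all $k$, then $T=0$.}

Indeed, $T$ is antisymmetric in its first two indices and symmetric in its last two. A cyclic permutation therefore changes its sign, and three of them give $T=-T$. \hfill$\square$

\medskip
Let $Q[g]$ be a local expression in the metric alone. Its \emph{order} $r$ is that of the highest derivative of $g$ on which it depends. Its \emph{symbol} $\sigma^{ab}(\xi)$ is obtained from the terms of order $r$ in $Q'[\gamma]$ by replacing $\partial$ with $\xi$ and removing $\gamma_{ab}$. We suppress the indices of $Q$ itself.

\medskip\noindent\textbf{Fact 2.}
\emph{If $r>0$, then $\sigma^{ab}(\xi)\xi_b=0$ and $r\geq2$.}

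Covariance gives $Q'[\mathcal L_Xg]=\mathcal L_XQ$. The right side is of first order in $X$, so the terms of order $r+1$ on the left must vanish. This is the first claim. If $r=1$, Fact 1 then gives $\sigma=0$, a contradiction. \hfill$\square$

\medskip\noindent\textbf{Fact 3.}
\emph{Given a metric, a point $x$, and vectors $v\neq0$ and $k\perp v$ at $x$, there are a density $\Pi^{ab}$ and a function $\psi$ near $x$ such that}
\[
\Pi(x)=v\otimes v,\qquad \psi(x)=0,\qquad \nabla\psi(x)=k,\qquad
\nabla_b\big(e^{\lambda\psi}\Pi^{ab}\big)=0\quad\text{for all }\lambda .
\]

Extend $v$ to a geodesic vector field $W$, solve $\nabla_b(\rho W^b)=0$ along its flow with $\rho(x)=1$, and put $\Pi=\rho\,W\otimes W$. Take $\psi$ constant along the flow. \hfill$\square$

\medskip
We call such momenta \emph{dust fields}. Their linear combinations are divergence-free and take every value at $x$. We will substitute
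\begin{equation}\label{waves}
\pi=\sum_it_i\,e^{\lambda\psi_i}\Pi_i,\qquad h(z)=e^{\lambda\,\xi\cdot(z-x)}
\end{equation}
into differential identities and take the highest power of $\lambda$ at $x$. This replaces a derivative of $h$ by $\xi$, and a derivative of the $i$th dust field by $k_i$, where $k_i\perp v_i$ is arbitrary.

\subsection{The lapse is not differentiated}

Fix a metric and a divergence-free $\pi$. Suppose for now that $E=-2H/\sqrt g$ is positive on the open set where we work. With $p=0$, the constraints \eqref{total} reduce to
\begin{equation}\label{eikonal}
|\nabla\phi|^2+m^2\phi^2=E .
\end{equation}
On these configurations $\{M(f),M(h)\}=0$ and $\partial M/\partial g_{ab}=-\frac12(Hg^{ab}+\sqrt g\,\nabla^a\phi\nabla^b\phi)$. The first class condition becomes
\begin{equation}\label{cross}
2\{H(f),H(h)\}=\int H\big(f\tr Y(h)-h\tr Y(f)\big)+\int f\,(L_\phi-L_\phi^*)h,
\end{equation}
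where $L_\phi h=\sqrt g\,Y(h)_{ab}\nabla^a\phi\nabla^b\phi$. Only the last integral involves $\phi$. Hence \emph{the operator $L_\phi-L_\phi^*$ is the same for all local solutions of \eqref{eikonal}.}

There are many such solutions. At a point $x$ choose $v$ with $0<|v|^2<E(x)$, and choose either sign in $\phi_0=\pm\sqrt{E(x)-|v|^2}/m$. On the coordinate hyperplane $v^\perp$, prescribe $\phi$ to be $\phi_0$ plus any quadratic form. These data are non-characteristic. The method of characteristics \cite[\S3.2]{Evans} therefore gives a smooth solution near $x$ with $\nabla\phi(x)=v$. Its Hessian on $v^\perp$ is arbitrary, and the other components follow by differentiating \eqref{eikonal}:
\[
v^b\nabla_a\nabla_b\phi=\tfrac12\nabla_aE-m^2\phi_0v_a .
\]
Two solutions with the same $v$ can thus have Hessians at $x$ that differ by
\begin{equation}\label{hessians}
S=k\otimes k\quad(k\perp v),\qquad\text{or by}\qquad S=\text{a nonzero multiple of }v\otimes v.
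\end{equation}
For the first we change the quadratic form, and for the second the sign of $\phi_0$.

Suppose that $Y$ has order $s\geq1$ on our open set, and choose $x$ where this order is attained. Let $y_j(\xi)_{ab}$ be the part of degree $j$ in the symbol of $\sqrt g\,Y$. The corresponding part for $L_\phi$ is $\ell_j=y_j(\nabla\phi,\nabla\phi)$.

If $s$ is odd, the part of degree $s$ for $L_\phi-L_\phi^*$ is $2y_s(v,v)$. It cannot depend on $v$, so $y_s=0$ at $x$.

If $s$ is even, the part of degree $s-1$ is $2\ell_{s-1}-\partial^2\ell_s/\partial x^c\partial\xi_c$. Comparing two solutions with the same $v$, we obtain
\[
T_{cab}S^{ca}v^b=0,\qquad T_{cab}=\frac{\partial y_s(\xi)_{ab}}{\partial\xi^c}.
\]
By \eqref{hessians}, $T_{cab}k^ck^av^b$ vanishes when $v$ is orthogonal to $k$ and when $v$ is parallel to $k$. It therefore vanishes for all $v$. Fact 1 gives $T=0$, and homogeneity gives $y_s=0$ at $x$.

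Both cases contradict the choice of $x$, so (i) holds. The right side of \eqref{cross} then vanishes, which is (ii).

It remains to remove the assumption $H<0$. Given any $g$, any divergence-free $\pi$ and any $x$, choose a divergence-free $\pi_*$ with $\pi_*^{ab}(x)=g^{ab}(x)$. Then $F_o[g,\pi_*]<0$ at $x$. A constant rescaling $g\to\mu^2g$ preserves the connection, and it suppresses a term of $F$ with $j$ derivatives by $\mu^{-j}$ relative to $F_o$. So for each large $\mu$ we have $H[\mu^2g,\pi+t\pi_*]<0$ at $x$ for all large $t$.

Properties (i) and (ii) assert that the coefficients of the operators $h\mapsto Y(h)-hY(1)$ and $h\mapsto\{H,H(h)\}$ vanish. At $x$ these coefficients are polynomials in $t$ and $\mu^{\pm1}$. They therefore vanish at $t=0$, $\mu=1$ as well. \hfill$\square$

\section{Evaluating the Bracket}\label{sec:bracket}

From now on we assume only \eqref{class}, (i) and (ii).

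\subsection{Derivatives of the momenta}

Let $\Phi$ be the symmetric bilinear expression with $\Phi(\pi,\pi)=F_o+F$. Property (i) says that
\[
2\Phi(\pi,\eta)+P(\eta)=Y(1)\cdot\eta
\]
for divergence-free $\pi$ and arbitrary $\eta$. Setting $\pi=0$ shows that $P=\beta[g]\cdot\pi$ for a local expression $\beta$. It follows that $\Phi(\pi,\eta)(x)$ depends on $\eta$ only through $\eta(x)$. We may thus replace $\eta$ by a divergence-free field with the same value at $x$. By symmetry, the result then depends on $\pi$ only through $\pi(x)$. So
\begin{equation}\label{algebraic}
\Phi(\pi,\eta)=\mathcal G_{abcd}[g]\,\pi^{ab}\eta^{cd}\qquad\text{for divergence-free $\pi$ and all $\eta$.}
\end{equation}
The tensor $\mathcal G$ is a local expression. Indeed, it can be computed from finitely many dust fields with fixed initial data, whose Taylor coefficients are polynomials in the Christoffel symbols and their derivatives. Evaluating on constant $g$ and $\pi$ shows that its derivative-free part is $G/\sqrt g$.

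Put $\bar H=\mathcal G(\pi,\pi)+\beta\cdot\pi+V$. By \eqref{algebraic}, both $H-\bar H$ and its variation in $\pi$ vanish at divergence-free momenta. At a linear combination of dust fields its variation in $g$ vanishes too, since dust fields can be deformed along with the metric. For such momenta we may therefore replace $H$ by $\bar H$ in (ii). The bracket is then $\int(f\,Ah-h\,Af)$, and (ii) becomes
\begin{equation}\label{selfadjoint}
A=A^*,\qquad Ah=\bar H'\big[h\,(2\mathcal G\pi+\beta)\big].
\end{equation}
We are free to rescale $\pi$, so this holds separately at each power of the momenta.

\subsection{The generalized supermetric}

The cubic part of \eqref{selfadjoint} is
\[
\mathcal G'[h\,\mathcal G\pi](\pi,\pi)=\mathcal G\pi\cdot\mathcal G'^*[h\,\pi\otimes\pi].
\]
Suppose that $\mathcal G$ has order $r>0$ and symbol $\sigma$. Then $r\geq2$ by Fact 2. The form $\mathcal G$ is invertible when the derivatives of the metric are small, and $\sigma$ is a nonzero polynomial in these derivatives. We can therefore choose a metric and a point at which $\mathcal G$ is invertible and $\sigma\neq0$.

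Insert \eqref{waves} with three dust fields. Write $\sigma_{12}^{ab}(\xi)$ for the symbol with the indices of $\mathcal G$ contracted into $\Pi_1$ and $\Pi_2$. The coefficient of $t_1t_2t_3\lambda^r$ gives
\begin{equation}\label{cubic}
\sum_{\rm cyclic}\sigma_{12}(\xi+k_3)\cdot\mathcal G\Pi_3
=(-1)^r\sum_{\rm cyclic}\sigma_{12}(\xi+k_1+k_2)\cdot\mathcal G\Pi_3 .
\end{equation}
Only one of these six terms contains both $k_1$ and $k_2$. Since the tensors $\mathcal G\Pi_3$ span all symmetric tensors, we get
\[
(k_1\cdot\partial_\xi)(k_2\cdot\partial_\xi)\,\sigma_{12}=0\qquad\text{for all }k_1\perp v_1,\ k_2\perp v_2 .
\]

Take $v_1$ and $v_2$ independent, and complete $\zeta_1=\xi\cdot v_1$ and $\zeta_2=\xi\cdot v_2$ to linear coordinates. In these coordinates all second derivatives of $\sigma_{12}$ vanish, except possibly $\partial_1^2\sigma_{12}$ and $\partial_2^2\sigma_{12}$. Hence $\sigma_{12}=\alpha_1\zeta_1^r+\alpha_2\zeta_2^r$ with constant symmetric tensors $\alpha_1,\alpha_2$. Fact 2 now reads
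\[
\zeta_1^r\,\alpha_1^{ab}\xi_b=-\zeta_2^r\,\alpha_2^{ab}\xi_b .
\]
So $\zeta_2^r$ divides each linear form $\alpha_1^{ab}\xi_b$. As $r\geq2$, this forces $\alpha_1=0$, and then $\alpha_2=0$. Independent pairs $v_1,v_2$ are dense, so $\sigma=0$, a contradiction. Thus $\mathcal G$ contains no derivatives, and $\mathcal G=G/\sqrt g$. \hfill$\square$

\section{Can a Linear Term or a New Potential Survive?}\label{sec:linear}

Since $G$ is invertible, we can complete the square:
\[
\bar H=F_o[g,\pi+\omega]+U[g],\qquad \beta=\frac{2G\omega}{\sqrt g},\qquad U=V-F_o[g,\omega].
\]
Let $\Omega=\omega'-\omega'^*$ be the functional curl of $\omega$. Multiplication operators drop out of $A-A^*$, so \eqref{selfadjoint} becomes
\begin{equation}\label{rest}
2K\cdot\Omega[hK]+U'[hK]-K\cdot U'^*[h]=0,\qquad K=\frac{G(\pi+\omega)}{\sqrt g}.
\end{equation}
We write $\kappa=G\pi/\sqrt g$ for the part of $K$ linear in $\pi$, and $\kappa_i=G\Pi_i/\sqrt g$.

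\subsection{The linear term}

The quadratic part of \eqref{rest} is $\kappa\cdot\Omega[h\kappa]=0$. Let $\tau(\xi)$ be the leading symbol of $\Omega$. Two dust fields in \eqref{waves} give
\[
\kappa_1\cdot\tau(\xi+k_2)\kappa_2=-\kappa_2\cdot\tau(\xi+k_1)\kappa_1 .
\]
Neither side can depend on $k_1$ or $k_2$. The function $\kappa_1\cdot\tau(\xi)\kappa_2$ is therefore invariant under translations of $\xi$ by both $v_1^\perp$ and $v_2^\perp$. For independent $v_1,v_2$ these span the whole space. So $\tau$ is constant in $\xi$, and $\Omega$ does not differentiate its argument.

Now put $J_a=\nabla_b\omega^b{}_a$, so that $\int\omega\cdot\mathcal L_Xg=-2\int X^aJ_a$ for compactly supported $X$. Vary the metric by $\gamma$ in this identity, and use the covariance relation $\int\omega\cdot\mathcal L_X\gamma=-\int\omega'[\mathcal L_Xg]\cdot\gamma$. The left side becomes $\int\mathcal L_Xg\cdot\Omega[\gamma]$, whence
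\[
J_a'[\gamma]=\nabla_b\,\Omega[\gamma]^b{}_a .
\]
Thus $J$ has order at most one, and so order zero by Fact 2. A covector built from $g_{ab}$ alone is rotation invariant, so $J=0$. Then $\Omega[h\gamma]=h\,\Omega[\gamma]$ is divergence-free for every function $h$, which forces $\Omega=0$.

We have shown that $\omega$ is divergence-free and that $\omega'=\omega'^*$. The usual homotopy formula supplies its potential. On a closed slice, fix a metric $g_0$, let $g_t=g_0+t(g-g_0)$, and set
\[
c[g]=\int_0^1dt\int\omega[g_t]\cdot(g-g_0).
\]
Then $\delta c/\delta g=\int_0^1\frac d{dt}\big(t\,\omega[g_t]\big)\,dt=\omega[g]$. On an open slice the same formula applies with $g-g_0$ compactly supported. \hfill$\square$

\subsection{The potential}

With $\Omega=0$, the linear part of \eqref{rest} is
\begin{equation}\label{potential}
U'[h\kappa]=\kappa\cdot U'^*[h].
\end{equation}
If $U$ has order zero, it is a constant multiple of $\sqrt g$ and we are done. Otherwise let it have order $r\geq2$ and symbol $\sigma$, and put $\tilde\sigma=G\sigma$. A single dust field gives
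\[
\tilde\sigma(\xi+k)(v,v)=(-1)^r\,\tilde\sigma(\xi)(v,v)\qquad\text{for all }k\perp v .
\]
The left side is thus independent of $k$. By homogeneity,
\[
\tilde\sigma(\xi)(v,v)=q(v)\,(\xi\cdot v)^r,
\]
where $q(v)=\tilde\sigma(v)(v,v)/|v|^{2r}$ is smooth for $v\neq0$. For fixed $\xi\neq0$, the left side is a quadratic form in $v$ that vanishes to order $r$ on the hyperplane $\xi^\perp$. It must be zero if $r>2$, and a multiple of $(\xi\cdot v)^2$ if $r=2$. Hence $r=2$, $q$ does not depend on $v$, and $\tilde\sigma=q\,\xi\otimes\xi$. Equivalently,
\[
\sigma^{ab}=q\,(\xi^a\xi^b-|\xi|^2g^{ab}),
\]
which is a multiple of the symbol of $R$.

At a point where $g_{ab}=\delta_{ab}$ and $\partial g=0$, the scalar $R$ is a linear function of $\partial^2g$. We have just shown that the gradient of $U$ in these variables is always parallel to that of $R$. So $U=\sqrt g\,w(R)$ for some polynomial $w$.

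Finally, recall that $R'[\gamma]=\nabla^a\nabla^b\gamma_{ab}-\nabla^2\tr\gamma-R^{ab}\gamma_{ab}$, and note that $\sqrt g\,(\kappa^{ab}-g^{ab}\tr\kappa)=\pi^{ab}$. For divergence-free $\pi$ these give
\[
U'[h\kappa]=\frac{dw}{dR}\,\pi^{ab}\nabla_a\nabla_bh+(\text{a multiple of }h).
\]
By \eqref{potential} this operator is self-adjoint, which requires $\pi^{ab}\nabla_b(dw/dR)=0$. The values of $\pi$, $R$ and $\nabla R$ at a point are arbitrary, so $w$ is affine: $w=b-aR$. Since $H=\bar H$ for divergence-free momenta, this proves \eqref{result}. \hfill$\square$

\section{Outlook}

We have obtained the conclusion of \cite{GS} for arbitrary local kinetic operators, linear terms and potentials, in all dimensions $d\geq3$ at once. The price is the requirement that a massive scalar field can be minimally coupled. The examples of Section 2 show that either the hypotheses or the conclusion of \cite{GS} had to change.

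Part of the argument applies in vacuum. If $H$ contains no derivatives of the momenta, then (i) is automatic. Sections \ref{sec:bracket} and \ref{sec:linear} then prove \eqref{result} whenever the bracket closes on the momentum constraint alone, however the supermetric, the linear term and the potential depend on the curvature.

For general $H$ in vacuum, one could hope that every first class constraint of the form \eqref{class} arises from a standard one by redefining the metric, shifting the momentum and recombining the constraints, order by order in spatial derivatives. We have not proved this. Example \eqref{cotton} shows that metric redefinitions must be taken into account even when $H$ has only finitely many terms.

\end{document}
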